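\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sO}{\mathscr O}
\newcommand{\im}{\mathrm i}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Iso}{Iso}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-perturbative Liouville--Arnold integrability of KdV]{Non-perturbative Liouville--Arnold integrability of the KdV equation in weighted $\ell^\infty$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

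\begin{abstract}
We determine the region in which the periodic KdV equation is Liouville--Arnold integrable in the phase spaces defined by $|u_k|\le Ce^{-a|k|}|k|^{1/2-p}$. Baroni, Massetti and Procesi obtained a foliation by Lagrangian tori for $p>2$ and small data. For $a=0$ and $p>0$ we prove that the Birkhoff map is a global bi-analytic diffeomorphism, so that an open dense set carries a single system of action-angle variables. For $a>0$ and $p>-1/2$ the construction works on an open region which we identify exactly: an isospectral torus lies in the phase space if and only if one explicit even potential on it does. This rests on an extremal property. Among isospectral potentials, the one whose Dirichlet eigenvalues sit at the right ends of the gaps has the narrowest strip of analyticity. Both ranges of $p$ are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

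This article concerns the invariant tori of the Korteweg--de Vries equation
\begin{equation}\label{kdv}
u_t+u_{xxx}-6uu_x=0,\qquad x\in\R/2\pi\Z,
\end{equation}
for real $u$ with zero mean. In Sobolev spaces \eqref{kdv} has global Birkhoff coordinates \cite{KP03,KMT}, but the finite-dimensional tori are dense, so the tori are not the leaves of a foliation. Baroni, Massetti and Procesi observed that this obstruction disappears in weighted $\ell^\infty$ spaces. From a perturbative Liouville--Arnold theorem they deduced a foliation, with action-angle variables, near certain small tori of high regularity \cite[Theorem 1.1]{BMP}. They also pointed out that it seems hard to reach such a result through the Birkhoff map.

We take that route and answer three questions.
\begin{itemize}
\item \textbf{Large data (Theorem \ref{main}):} \emph{What is the largest region foliated by isospectral tori, and does it carry global action-angle variables?}
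\item \textbf{Width of analyticity (Theorem \ref{extremal}):} \emph{How much analyticity can be lost along a torus?}
\item \textbf{Range of the weights (Theorem \ref{optimal}):} \emph{For which weights does the theory hold?}
\end{itemize}

\subsection{Foliation and action-angle coordinates}
For $a\ge0$ and $p\in\R$, set $\jap k=\max\{1,|k|\}$, $w_k=e^{a|k|}\jap k^{p-1/2}$, and
\[
X=X_{a,p}:=\Big\{u=\sum_{k\ne0}u_ke^{\im kx}\ :\ u_{-k}=\bar u_k,\ \ \|u\|:=\sup_kw_k|u_k|<\infty\Big\}.
\]
In the variables $u_k/\sqrt{|k|}$ this is the space $\ell^\infty_{a,p}$ of \cite{BMP}. We call $(a,p)$ \emph{admissible} if
\[
a=0\ \text{ and }\ p>0,\qquad\text{or}\qquad a>0\ \text{ and }\ p>-1/2 .
\]
In that case $X$ embeds in the space $H^{-1}_0$ of real $H^{-1}$ distributions with zero mean.

Let $\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\cdots$ be the periodic and antiperiodic eigenvalues of $-\partial_x^2+u$, and let $\gamma_n=\lambda_n^+-\lambda_n^-$. We write $\Iso(u)$ for the set of $v\in H_0^{-1}$ with the same eigenvalues; it is a level set of the gap lengths \cite{Ko}. If $u$ is smooth, there is exactly one
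\[
u^*\in\Iso(u)\quad\text{whose Dirichlet eigenvalues on $[0,2\pi]$ are }\lambda_1^+,\lambda_2^+,\dots
\]
It is even, and by the trace formula it is the minimizer of $v\mapsto v(0)$ on $\Iso(u)$; see \cite{MT}. Finally, $\cB$ denotes the Birkhoff map, normalized as in Section \ref{setting}, and $\T^\infty=\ell^\infty(\N,\R)/\ell^\infty(\N,2\pi\Z)$.

\begin{thm}[Liouville--Arnold integrability of KdV]\label{main}
Let $(a,p)$ be admissible.
\begin{itemize}
\item[(i)] \textbf{Birkhoff coordinates.} $\cB$ is a bi-analytic diffeomorphism of $X$ onto an open subset of $X$. If $a=0$, it is onto $X$.
\item[(ii)] \textbf{The integrable region.} The set $\sO:=\{u\in X:\Iso(u)\subset X\}$ is an open neighborhood of $0$. If $a=0$, then $\sO=X$. If $a>0$, then
\[
\sO=\{u\in X:\ u^*\in X\}\subset\Big\{u\in X:\ \sum_{n\ge1}\gamma_n\le\frac{\pi^2}{4a^2}\Big\}.
\]
\item[(iii)] \textbf{Foliation and action-angle variables.} The set $\sO^+:=\{u\in\sO:\inf_nw_n\gamma_n>0\}$ is open and dense in $\sO$. There is a canonical bi-analytic diffeomorphism
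\[
\Psi:\sO^+\to\mathscr D\times\T^\infty,\qquad u\mapsto(I,\theta),
\]
which maps the isospectral sets onto the Lagrangian tori $\{I\}\times\T^\infty$. Here $\mathscr D$ is an open subset of the cone $\mathscr C=\{I:0<\inf_n nw_n^2I_n\le\sup_n nw_n^2I_n<\infty\}$, and $\mathscr D=\mathscr C$ if $a=0$. The map $\Psi^{-1}$ is holomorphic and bounded on a complex neighborhood of uniform size of each torus.
\item[(iv)] \textbf{Integration by quadratures.} In these variables \eqref{kdv} reads $\dot I_n=0$, $\dot\theta_n=\omega_n(I)$. If the Hamiltonian is defined on $X$, that is if $a>0$ or $p>2$, it is an analytic function $h(I)$ and $\omega_n=\partial_{I_n}h$.
\end{itemize}
\end{thm}

Thus for $a=0$ no restriction on the data is needed. For $a>0$ a restriction is unavoidable: $\sO$ misses the open set $\{\gamma_1>\pi^2/4a^2\}$, which contains $A\cos x$ for large $A$.

\subsection{The width of analyticity on a torus}
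Let $\rho(v)$ be the half-width of the largest strip around $\R$ on which $v$ is holomorphic. The description of $\sO$ comes with the following result.

\begin{thm}[Extremal potential]\label{extremal}
Let $u\neq0$ be real analytic with zero mean. Then
\[
\min_{v\in\Iso(u)}\rho(v)=\rho(u^*)\le\frac\pi2\Big(\sum_{n\ge1}\gamma_n\Big)^{-1/2}.
\]
Moreover, for $v\in\Iso(u)$, $x\in\R$ and $0\le y<\rho(u^*)$,
\begin{equation}\label{harnack}
\int_0^y\Re v(x+\im t)\,dt\ \ge\ \int_0^yu^*(\im t)\,dt .
\end{equation}
\end{thm}

It is classical that $\rho(u^*)>0$ \cite{Tr}. Hence every analytic solution of \eqref{kdv} satisfies $\rho(u(t))\ge\rho(u^*)$ for all $t$, and this is the best bound that depends only on the spectrum.

\subsection{The range of the weights}
\begin{thm}[Optimality]\label{optimal}\leavevmode
\begin{itemize}
\item[(i)] Let $a>0$ and $p=-1/2$. Then $\cB$ is bi-analytic between neighborhoods of $0$ in $X$, and items (iii), (iv) of Theorem \ref{main} hold with $\sO$ replaced by an invariant neighborhood of $0$. However, $\cB(X)$ is not an open subset of $X$.
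\item[(ii)] Let $a=0$ and $p\le0$, or $a>0$ and $p<-1/2$. Then $\cB$ does not extend from trigonometric polynomials to an analytic map from a neighborhood of $0$ in $X$ into $X$. Neither does $u\mapsto(w_n^2\gamma_n^2)_{n\ge1}$, as a map into $\ell^\infty$.
\end{itemize}
\end{thm}

\subsection{Comparison with earlier work}
Since $\cB(u)=u+O(\|u\|^2)$, the tori $\{|u_k|^2=k\xi_k\}$ of \cite[Theorem 1.1]{BMP} lie in $\sO^+$ when the bounds $\xi_\pm$ of that theorem are small and comparable. So Theorem \ref{main} extends that result from small data and $p>2$ to the largest possible region and range. Analyticity is meant here in the usual Fr\'echet sense. We make no claim about the majorant norms, or about the abstract theorems, of \cite{BMP}.

The closest result on the Birkhoff map is due to Kappeler and Molnar \cite{KM}. For $a=0$ and $0<p\le1/2$ they show that $\cB$ is an analytic bijection of $X$, and a local diffeomorphism near the origin. The analyticity of the inverse at large data, which the foliation requires, appears to be new also in that range. Bi-analyticity is known in the weighted $\ell^\nu$ spaces of \cite{KMMT}, where $\nu<\infty$, and we use this as an input. Kappeler and P\"oschel \cite{KP09} treat weighted Hilbert spaces; for exponential weights they prove that solutions stay analytic in some possibly smaller strip. Theorem \ref{extremal} identifies the optimal strip.

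Our proof of Theorem \ref{main}(i) uses the Lyapunov--Schmidt reduction of Hill's equation \cite{KMi,DM} and P\"oschel's adapted Fourier coefficients \cite{Po}. We compare these with the Birkhoff coordinates using only their common zero sets, in the spirit of the alternate gap lengths of \cite{Po}. The proof of Theorem \ref{extremal} combines a residue identity on the spectral curve with an inequality of Regev and Stephens-Davidowitz \cite{RS} for Gaussian lattice sums.

\section{The phase space and the Birkhoff map}\label{setting}

\subsection{Sequence spaces}
We identify distributions with their Fourier coefficients. A subscript $\C$ means that the reality condition is dropped. A map into $X_\C$ is holomorphic if it is locally bounded and has holomorphic components (see e.g.\ \cite[Appendix A]{BMP}).

\begin{lemma}[Weights]\label{weights}
Let $(a,p)$ be admissible. Put $\kappa=(1-2p)_+$ if $a=0$, and $\kappa=(\frac12-p)_+$ if $a>0$. Then $\kappa<1$ and
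\begin{equation}\label{W}
w_{j+k}\le C\jap j^\kappa w_jw_k,\qquad j,k\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
For $p\ge1/2$ use $\jap{j+k}\le2\jap j\jap k$. Let $p<1/2$. If $a=0$, use $\jap k\le2\jap j\jap{j+k}$. If $a>0$, put $d=|j|+|k|-|j+k|$. Then $\jap k\le(1+d)\jap{j+k}$, and $(1+d)^{1/2-p}e^{-ad}$ is bounded.
\end{proof}

We set $\delta(a,p)=(1-\kappa)/2$. We also need a weaker auxiliary norm. Fix $p_0\in(0,\frac12]$, with $p_0<p$ if $a=0$, and let $Y$ be the space of real $u$ with zero mean and
\[
|u|_Y:=\Big(\sum_{k\ne0}\big(|k|^{p_0-1/2}|u_k|\big)^\nu\Big)^{1/\nu}<\infty .
\]
We take $\nu\in[2,\infty)$ so large that $\nu\,\delta(0,p_0)>1$ and $(1/w_k)_{k\neq0}\in Y$. Then $X\subset Y\subset X_{0,p_0}$, and the first inclusion is compact.

\subsection{The Birkhoff map}
We multiply the $n$-th complex Birkhoff coordinate by $\sqrt{|n|}$, and write $b=\cB(u)$ for the resulting sequence. We use the following results.
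\begin{itemize}
\item[(B1)] \cite{KP03,KMT,KT} $\cB$ is a bi-analytic diffeomorphism of $H_0^{-1}$, with $\cB(0)=0$ and $d\cB(0)=\mathrm{Id}$. The coordinates $b_n/\sqrt{|n|}$ are canonical for the Gardner bracket. The KdV flow is $b_n\mapsto e^{\im\omega_n(I)t}b_n$, where $I_n=|b_n|^2/n$, $n\ge1$. On $H^1_0$ the Hamiltonian is an analytic function of $I$ with partial derivatives $\omega_n$.
\item[(B2)] \cite{KMT} The sets $\cB(\Iso(u))$ are the tori $\{|b_n|=\mathrm{const},\ n\ge1\}$, and $b_n=0$ if and only if $\gamma_n=0$. Each point of $H_0^{-1}$ has a neighborhood on which $C^{-1}\gamma_n\le|b_n|\le C\gamma_n$ for all $n\ge n_0$, for some $C$ and $n_0$.
\item[(B3)] \cite[Theorem 1.2]{KMMT} $\cB$ restricts to a bi-analytic diffeomorphism of $Y$.
\end{itemize}
In particular, $\cB$ and $\cB^{-1}$ extend holomorphically to a neighborhood of $Y$ in $Y_\C$.

\section{Birkhoff coordinates in weighted $\ell^\infty$ spaces}\label{birkhoff}

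\subsection{Adapted Fourier coefficients}
The proof of the next lemma is given in Appendix \ref{appA}.

\begin{lemma}[Adapted coefficients]\label{adapted}
Let $(a,p)$ be admissible and $R>0$. For all $n\ge N(a,p,R)$ there are holomorphic functions $c_{\pm n}$ on the ball of radius $R$ of $X_\C$ such that
\begin{equation}\label{smoothing}
w_n|c_{\pm n}(u)-u_{\pm n}|\le Cn^{-\delta(a,p)}\|u\|^2 .
\end{equation}
For real $u$ one has $c_{-n}=\bar c_n$, and $c_n=0$ if and only if $\gamma_n=0$. The values $c_{\pm n}(u)$ do not depend on $a,p,R$.
\end{lemma}

Let $\cP_Nu$ be obtained from $u$ by replacing $u_k$ with $c_k(u)$ for $|k|\ge N$. Let $Z$ be $X_\C$ or $Y_\C$, and let $R>0$. For $N$ large,
\begin{equation}\label{near}
\|\cP_Nu-u\|_Z\le R/8\qquad\text{whenever }\|u\|_Z<R .
\end{equation}
For $Y_\C$ this follows from \eqref{smoothing} in $X_{0,p_0}$ and $\nu\,\delta(0,p_0)>1$. By the Cauchy estimate and the contraction principle, \eqref{near} implies that $\cP_N$ maps the ball of radius $R/2$ biholomorphically onto an open set containing the ball of radius $R/4$.

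\begin{lemma}[Comparison]\label{comparison}
Let $u^0\in Y$. There are $C_0$, $N_1$ and a neighborhood $\mathscr W$ of $u^0$ in $Y_\C$ such that, for $u\in\mathscr W$, $b=\cB(u)$ and $n\ge N_1$,
\[
C_0^{-1}(|c_n(u)|+|c_{-n}(u)|)\le|b_n|+|b_{-n}|\le C_0(|c_n(u)|+|c_{-n}(u)|).
\]
\end{lemma}

\begin{proof}
Choose $N$ so that $\cP_N$ is biholomorphic near $u^0$ in $Y_\C$. By (B3), $G=\cB\circ\cP_N^{-1}$ is biholomorphic near $c^0=\cP_Nu^0$, and it preserves real points. Let $\Pi_n$ be the projection onto the modes $\pm n$. By Lemma \ref{adapted} and (B2), for real $c$ and $n\ge N$,
\[
\Pi_nc=0\iff\Pi_nG(c)=0 .
\]
Suppose $G$ is holomorphic, with $|G|_Y\le M$, on the ball of radius $r$ about $c^0$. By the identity theorem, $\Pi_nG$ vanishes at all complex points of this ball with $\Pi_nc=0$.

Since $\nu<\infty$, we have $|\Pi_nc^0|_Y<r/8$ for large $n$. Let $|c-c^0|_Y<r/8$, so that $|\Pi_nc|_Y<r/4$. The function $t\mapsto\Pi_nG(c-\Pi_nc+t\Pi_nc)$ is holomorphic and bounded by $M$ for $|t|\,|\Pi_nc|_Y<r/2$, and it vanishes at $t=0$. The Schwarz lemma gives
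\[
|\Pi_nG(c)|_Y\le\frac{2M}{r}|\Pi_nc|_Y .
\]
The weight of the $n$-th mode cancels, and the upper bound follows. The same argument for $G^{-1}$ gives the lower bound.
\end{proof}

\subsection{Robustness under perturbations of the tail}
The next result says that, on bounded subsets of $X$, belonging to $\cB(X)$ is an open condition for the weaker topology of $Y$.

\begin{prop}\label{tail}
Let $(a,p)$ be admissible, $u^0\in X$ and $R>0$. There is a neighborhood $\mathscr V$ of $\cB(u^0)$ in $Y_\C$ such that $\cB^{-1}$ maps $\{b\in\mathscr V:\|b\|<R\}$ into a bounded subset of $X_\C$.
\end{prop}

\begin{proof}
Take $\mathscr W,C_0,N_1$ from Lemma \ref{comparison}, with $\mathscr W$ bounded and $\cB$ biholomorphic on it. Put $R'=4(\|u^0\|+1+2C_0R)$. Choose $N\ge N_1$ with two properties:
\begin{itemize}
\item \eqref{near} holds on the ball of radius $R'$ of $X_\C$;
\item $\cP_N$ is injective on a ball of $Y_\C$ that contains both that ball and $\mathscr W$.
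\end{itemize}
Shrink $\mathscr W$ so that $w_k|u_k-u_k^0|<1$ on it for $|k|<N$, and let $\mathscr V=\cB(\mathscr W)$.

Let $u\in\mathscr W$ with $\|\cB(u)\|<R$. Lemma \ref{comparison} gives $\|\cP_Nu\|<R'/4$. So $\cP_Nu=\cP_N\tilde u$ for some $\tilde u\in X_\C$ with $\|\tilde u\|<R'/2$. By injectivity, $u=\tilde u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the description of $\sO$ when $a>0$]
\emph{Item (i).} Let $u^0\in X$. By Lemmas \ref{adapted} and \ref{comparison}, $\cB$ is bounded with values in $X_\C$ on a neighborhood of $u^0$ in $X_\C$. By Proposition \ref{tail}, the same is true of $\cB^{-1}$ near $\cB(u^0)$. The components of both maps are holomorphic by (B3). Hence $\cB(X)$ is open and $\cB:X\to\cB(X)$ is bi-analytic.

Let $a=0$ and $b\in X$. By (B3), $u=\cB^{-1}(b)\in Y\subset X_{0,p_0}$. By Lemma \ref{comparison}, $w_n|c_{\pm n}(u)|$ is bounded for large $n$. Put $\delta_0=\delta(0,p_0)$, and note that $\delta(0,p_1)\ge\delta_0$ for $p_1\ge p_0$. By \eqref{smoothing}, $u\in X_{0,p_1}$ implies $u\in X_{0,\min\{p,\,p_1+\delta_0\}}$. After finitely many steps we get $u\in X$. So $\cB(X)=X$, and $\sO=X$ by (B2).

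\emph{Openness of $\sO$.} Let $u\in\sO$ and $b=\cB(u)$. The torus $\mathcal T=\cB(\Iso(u))$ lies in $\cB(X)$ and is compact in $Y$. Cover it by finitely many neighborhoods given by Proposition \ref{tail} with $R=\|b\|+1$. We obtain $r>0$ such that $\cB^{-1}$ is holomorphic and bounded, with values in $X_\C$, on the $r$-neighborhood of $\mathcal T$ in $X_\C$. If $b'$ is real and $\|b'-b\|<r$, the whole torus through $b'$ lies in this neighborhood. So $\sO$ is open. It contains $0$ because $\Iso(0)=\{0\}$.

\emph{Items (iii) and (iv).} By (B2), $\inf_n w_n\gamma_n>0$ is equivalent to $\inf_n w_n|b_n|>0$. The latter condition defines an open dense subset of $X$. On it, the polar coordinates $b_n=\sqrt{nI_n}\,e^{\im\theta_n}$ give a bi-analytic diffeomorphism onto $\mathscr C\times\T^\infty$. Indeed, locally all the numbers $w_nb_n$ lie in one compact annulus of $\C\setminus\{0\}$.

Let $\Psi$ be the composition of $\cB$ with these coordinates. Since $\cB(\sO)$ is open and is a union of tori, $\Psi(\sO^+)$ has the form $\mathscr D\times\T^\infty$. The uniform holomorphic extension was obtained in the previous step. The remaining assertions follow from (B1) and (B2).
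\end{proof}

\section{The integrable region for exponential weights}\label{exponential}

\subsection{An informal presentation of the proof}
For smooth $v$, let $\tau_v$ be the positive periodic function with
\[
v=-2(\log\tau_v)'',\qquad\tau_v(0)=1 .
\]
A potential can fail to lie in $X$ for two reasons: the Fourier coefficients of $\tau_v$ decay too slowly, or $\tau_v$ has a zero in the strip $|\Im z|\le a$. We exclude both by comparison with $u^*$. We first treat finite-gap potentials, with estimates independent of the genus, and then pass to the limit.

\subsection{Finite-gap potentials}
Let $u$ have exactly $g\ge1$ open gaps $G_j=[E_{2j-1},E_{2j}]$, in increasing order. Put $E_0=\lambda_0$ and $G_0=(-\infty,E_0]$. The $j$-th \emph{band} is $[E_{2j},E_{2j+1}]$ for $0\le j<g$, and $[E_{2g},\infty)$ for $j=g$. Let
\[
W(\lambda)=\prod_{i=0}^{2g}(\lambda-E_i),\qquad\Omega=\C\setminus\bigcup_{j=0}^gG_j ,
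\]
and let $\Sigma$ be the curve $\eta^2=W(\lambda)$, with involution $\iota(\lambda,\eta)=(\lambda,-\eta)$. We recall three classical facts; see \cite{IM}, \cite{MT} and \cite[Chapter 1]{GH}.

\smallskip\noindent(F1) Each $v\in\Iso(u)$ is meromorphic on $\C$. There is a polynomial $F(z,\lambda)=\prod_{j=1}^g(\lambda-\mu_j(z))$, whose coefficients are real differential polynomials in $v$, such that
\begin{equation}\label{F}
\tfrac12FF_{zz}-\tfrac14F_z^2-(v-\lambda)F^2=W,\qquad v=\sum_{i=0}^{2g}E_i-2\sum_{j=1}^g\mu_j .
\end{equation}
The numbers $\mu_j(0)\in G_j$ are the Dirichlet eigenvalues in the open gaps.

\smallskip\noindent(F2) For $P=(\lambda,\eta)\in\Sigma$, the Baker--Akhiezer function solves $\psi_{zz}=(v-\lambda)\psi$ and is determined by
\[
\psi(0,P)=1,\qquad\psi_z/\psi=(\im\eta+F_z/2)/F .
\]
If $z$ is not a pole of $v$, then $\psi(z,\cdot)$ is meromorphic on $\Sigma\setminus\{\infty\}$ with divisor $D(z)-D(0)$. Here $D(z)=\sum_j\big(\mu_j(z),-\frac\im2F_z(z,\mu_j(z))\big)$.

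\smallskip\noindent(F3) Take the $a$-cycles around $G_1,\dots,G_g$, and write the Riemann theta function as
\[
\Theta(\phi)=\sum_{m\in\Z^g}e^{-Q(m)+\im m\cdot\phi}.
\]
By the bilinear relations, $Q(m)=\frac1{2\pi}\int_\Omega|\nabla h_m|^2$ for $m\in\R^g$. Here $h_m$ is the bounded harmonic function on $\Omega$ which vanishes on $G_0$, is constant on each $G_j$, and has flux $2\pi m_j$ around $G_j$.

There is $U\in\Z^g$ such that $\Iso(u)=\{v_\phi:\phi\in\R^g/2\pi\Z^g\}$, where
\[
\tau_{v_\phi}(z)=\Theta(Uz+\phi)/\Theta(\phi).
\]
The potential $v_0$ has $\mu_j(0)=E_{2j-1}$ for all $j$, and $u^*=v_{\bpi}$ with $\bpi=(\pi,\dots,\pi)$.\footnote{The position of the origin can be checked as follows. By Poisson summation and \cite[Proposition 3.1]{RS}, the Hessian of $\log\Theta$ on $\R^g$ is smallest at $0$. So $\phi=0$ maximizes $v_\phi(0)$, which by \eqref{F} puts every $\mu_j(0)$ at the left end of its gap. Moving $\mu_j(0)$ across $G_j$ changes $\phi_j$ by $\pi$.} The ground state of $v_\phi$ is
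\begin{equation}\label{ground}
\psi(z,E_0)=\tau_{v_{\phi+\bpi}}(z)/\tau_{v_\phi}(z).
\end{equation}

\begin{prop}[Extremality in finite genus]\label{finite}
Suppose that $u^*$ has no pole on the segment $\im[0,y_0]$. Then no $v\in\Iso(u)$ has a pole in $|\Im z|\le y_0$, and \eqref{harnack} holds for $0\le y\le y_0$. Moreover, $y_0<\frac\pi2(\sum_n\gamma_n)^{-1/2}$.
\end{prop}

\begin{proof}
A star refers to $u^*$. In Steps 1 and 2, $\mu_j=\mu_j(y)$ are the roots of $F^*(\im y,\cdot)$, and a dot denotes $d/dy$.

\smallskip\noindent\textbf{Step 1.} \emph{For $0<y\le y_0$, $\mu_j$ lies in the interior of the $j$-th band and $\dot\mu_j>0$.}

Since $u^*$ is real and even, $F^*(\im y,\cdot)$ is a real polynomial. Its roots start at $\mu_j(0)=E_{2j}$. While they are simple they are real, and $F_z^*=\im\dot\mu_jF^*_\lambda$ at $\lambda=\mu_j$. So \eqref{F} gives
\begin{equation}\label{dub}
\dot\mu_j^2=4W(\mu_j)/F_\lambda^*(\im y,\mu_j)^2 .
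\end{equation}
Thus $W(\mu_j)\ge0$, each root stays in its own band, and the roots stay simple.

Differentiating \eqref{F} in $\lambda$ at $(0,E_{2j})$ gives $\ddot\mu_j(0)=2W'(E_{2j})/(F_\lambda^*)^2>0$. By \eqref{dub}, all the $\dot\mu_k$ are then positive until the first time $y_1$ at which $\mu_j=E_{2j+1}$ for some $j<g$. Suppose that $y_1\le y_0$.

Let $\sqrt W$ be the branch on $\Omega$ which is positive on the last band. On the $k$-th band it has sign $(-1)^{g-k}$, and so does $F_\lambda^*(\im y,\mu_k)$. Hence $\dot\mu_k=2\sqrt W(\mu_k)/F^*_\lambda(\im y,\mu_k)$ for $y\le y_1$.

Let $h$ be the harmonic measure of $G_{j+1}$ in $\Omega$. It is the real part of an abelian integral of the first kind, so on the bands $h'=S/\sqrt W$ with $S$ a real polynomial of degree at most $g-1$. Since $h>0$ on the last band and $h(+\infty)=0$, the coefficient $s$ of $\lambda^{g-1}$ in $S$ is at most $0$. By Lagrange interpolation,
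\[
\frac d{dy}\sum_kh(\mu_k)=2\sum_k\frac{S(\mu_k)}{F_\lambda^*(\im y,\mu_k)}=2s\le0 .
\]
The sum $\sum_kh(\mu_k)$ equals $1$ at $y=0$. At $y=y_1$ we have $h(\mu_j)=1$ and $h(\mu_g)>0$, so the sum exceeds $1$. This is a contradiction.

\smallskip\noindent\textbf{Step 2.} \emph{A residue identity.}

Let $0<y\le y_0$, and let $v\in\Iso(u)$ have no pole on $\im[0,y]$. Put
\[
J=\int_0^y\Re v(\im t)\,dt,\qquad K(P)=\psi(\im y,P)\,\psi(-\im y,\iota P)\,F(0,\lambda).
\]
By (F2), $K$ is holomorphic on $\Sigma\setminus\{\infty\}$ with divisor $D(\im y)+\iota D(-\im y)$. Since $u^*$ is even, the divisor of $K^*$ is $2D^*(\im y)=2\sum_jP_j$, where
\[
P_j=(\mu_j,\eta_j),\qquad\eta_j=\tfrac12\dot\mu_jF_\lambda^*(\im y,\mu_j).
\]
Over the interior of the bands, $\lambda$ and $\eta$ are real, so $K(P)=|\psi(\im y,P)|^2F(0,\lambda)$. The sign of $F(0,\lambda)$ on a band does not depend on $v$. Hence $f=K/K^*$ is nonnegative there. By Step 1, $P_j$ lies over the interior of a band, so near $P_j$
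\[
f=\frac{r_j}{(\lambda-\mu_j)^2}+O\Big(\frac1{\lambda-\mu_j}\Big),\qquad r_j\ge0 .
\]

Near $\infty$ write $\lambda=k^2$, with $\eta\sim k^{2g+1}$. Then $\psi_z/\psi=\im k+v/(2\im k)+O(k^{-2})$, and therefore
\[
K=\lambda^g\exp\big(-2ky+J/k+O(k^{-2})\big),\qquad f=1+(J-J^*)/k+O(k^{-2}).
\]
In particular $f$ is meromorphic on $\Sigma$. Also $F^*(\im y,\lambda)\,d\lambda/\eta=(2+O(k^{-2}))\,dk$.

The differential $f\,F^*(\im y,\lambda)\,d\lambda/\eta$ can have poles only at the $P_j$ and at $\infty$. Its residues there are $2r_j/\dot\mu_j$ and $-2(J-J^*)$. They sum to zero, so
\begin{equation}\label{residue}
J-J^*=\sum_{j=1}^g\frac{r_j}{\dot\mu_j}\ge0 .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{Absence of poles.}

The set $\Iso(u)$ is invariant under real translations, and poles are symmetric about $\R$. So if the first claim fails, some $v\in\Iso(u)$ has a pole $\im y_2$ with $0<y_2\le y_0$, and no pole on $\im[0,y_2)$. By (F3), $v\sim2m/(z-\im y_2)^2$ with $m\ge1$. Then $J\to-\infty$ as $y\uparrow y_2$, which contradicts \eqref{residue}. Now \eqref{harnack} is \eqref{residue} applied to $v(\cdot+x)$.

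\smallskip\noindent\textbf{Step 4.} \emph{The bound on $y_0$.}

The even potential $v_0$ has no pole on $\im\R$, because $\Theta(\im Uy)>0$. As in Step 1, its roots $\mu_j(\im y)$ are real and stay in the band $j-1$. So \eqref{F} gives
\[
v_0(\im y)-E_0=\sum_j\big(E_{2j-1}+E_{2j}-2\mu_j(\im y)\big)\ge\sum_n\gamma_n .
\]
By \eqref{ground}, $\chi(y)=\tau_{u^*}(\im y)/\tau_{v_0}(\im y)$ solves
\[
\ddot\chi=-(v_0(\im y)-E_0)\chi,\qquad\chi(0)=1,\quad\dot\chi(0)=0 .
\]
By Sturm comparison, $\chi$ vanishes at some $0<y\le\frac\pi2(\sum_n\gamma_n)^{-1/2}$. Then $\im y$ is a pole of $u^*$.
\end{proof}

\begin{lemma}[Lower bound for $\Theta$]\label{theta}
Suppose that the $d$-neighborhoods of $G_0,\dots,G_g$ in $\C$ are disjoint, and put $q_j=\operatorname{arsinh}(2d/|G_j|)$. Then, for $\phi\in\R^g$,
\[
\frac{\Theta(\phi)}{\Theta(0)}\ge\prod_{j=1}^g\prod_{k\ge1}\tanh^2\big((k-\tfrac12)q_j\big).
\]
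\end{lemma}

\begin{proof}
The ellipse with foci $E_{2j-1},E_{2j}$ and semi-minor axis $d$ lies within distance $d$ of $G_j$. Its interior, with $G_j$ removed, is conformal to the cylinder $(0,q_j)\times\R/2\pi\Z$. The flux of $h_m$ through each circle of this cylinder is $2\pi m_j$. By Cauchy--Schwarz, the Dirichlet integral of $h_m$ over the cylinder is at least $2\pi q_jm_j^2$. The cylinders are disjoint, so $Q(m)\ge\sum_jq_jm_j^2$ on $\R^g$.

By \cite[Proposition 4.2]{RS} and Poisson summation, for fixed real $\phi$ the ratio $\Theta(\phi)/\Theta(0)$ is nondecreasing in $Q$ for the order of quadratic forms. So we may replace $Q$ by $\sum_jq_jm_j^2$. The ratio then factorizes, and the bound follows from Jacobi's product formula.
\end{proof}

\subsection{Infinitely many gaps}
Let $a>0$ and $p>-1/2$. Let $\sA$ be the space of periodic functions with
\[
\|f\|_\sA:=\sup_\ell\jap\ell^2w_\ell|f_\ell|<\infty .
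\]
Its elements are continuous on the strip $|\Im z|\le a$ and holomorphic inside. We have $v\in X$ if and only if $\log\tau_v\in\sA$, and $\|\log\tau_v\|_\sA\le C\|v\|$. The following version of Wiener's lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{wiener}
$\sA$ is a Banach algebra, up to an equivalent norm. If $\tau\in\sA$ is positive on $\R$ and has no zero in $|\Im z|\le a$, then $\log\tau\in\sA$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(ii) for $a>0$, and of Theorem \ref{extremal}]
Clearly $u\in\sO$ implies $u^*\in X$. Conversely, let $u\ne0$ be smooth with $u^*\in X$. We show that every $v\in\Iso(u)$ lies in $X$.

\smallskip\noindent\textbf{Step 1.} \emph{Finite-gap approximation.}

By item (i), $b=\cB(u^*)\in X$. The set $\mathcal K=\{b':|b'_n|\le|b_n|\text{ for all }n\}$ is compact in every $X_{0,p_1}$. By the case $a=0$, the map $\cB^{-1}$ is continuous from $\mathcal K$ into $C^\infty$.

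For $v\in\Iso(u)$, let $v^N$ be obtained by setting the Birkhoff coordinates with $|n|>N$ equal to zero. Then $v^N\to v$ in $C^\infty$. For fixed $N$, all the $v^N$ lie in one finite-gap isospectral set. Let $u_N^*$ be its extremal element.

The sequence $u_N^*$ is precompact in $C^\infty$. By continuity of the eigenvalues, each limit point lies in $\Iso(u)$ and has Dirichlet eigenvalues $\lambda_n^+$. Hence $u_N^*\to u^*$ in $C^\infty$. So $\cB(u_N^*)\to b$ in $Y$, while $\|\cB(u_N^*)\|\le\|b\|$. By Proposition \ref{tail}, $u_N^*$ is bounded in $X$ for large $N$.

From now on $N$ is large, and constants are independent of $N$. Since $\log\tau_{u_N^*}$ is bounded in $\sA$,
\begin{equation}\label{taustar}
\|\tau_{u_N^*}\|_\sA\le C,\qquad|\tau_{u_N^*}|\ge c>0\quad\text{on }|\Im z|\le a .
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The functions $\tau_{v^N}$ are bounded in $\sA$.}

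Let $\psi$ be the ground state of $u_N^*$, with $\psi(0)=1$. It is even and solves $\psi''=(u_N^*-E_0)\psi$, so it is uniformly bounded on $\R$. By \eqref{ground} and \eqref{taustar} it is holomorphic near the closed strip, so $\|\psi\|_\sA<\infty$. The equation and \eqref{W} give, for every $L\ge1$,
\[
\|\psi\|_\sA\le C\sum_j\jap j^\kappa w_j|\psi_j|\le C_L\|\psi\|_{L^\infty(\R)}+CL^{\kappa-1}\|\psi\|_\sA .
\]
Taking $L$ large, we get $\|\psi\|_\sA\le C$. By \eqref{ground}, $\tau_{v_0}=\psi\,\tau_{u_N^*}$ is bounded in $\sA$.

The $\ell$-th Fourier coefficient of $\Theta(Uz+\phi)$ is $\sum_{m\cdot U=\ell}e^{-Q(m)+\im m\cdot\phi}$. Its modulus is largest at $\phi=0$. Therefore
\[
\|\tau_{v_\phi}\|_\sA\le\frac{\Theta(0)}{\Theta(\phi)}\,\|\tau_{v_0}\|_\sA .
\]

It remains to bound the ratio. The lengths $\lambda_{n+1}^--\lambda_n^+$ of $u$, with $\lambda_0^+=\lambda_0$, are bounded below. The eigenvalues of $u_N^*$ converge to those of $u$ uniformly in $n$. So Lemma \ref{theta} applies with a fixed $d$. By (B2), $\gamma_n(u_N^*)\le Ce^{-an/2}$, so the gap with label $n$ has $q\ge cn$. Hence
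\[
\frac{\Theta(\phi)}{\Theta(0)}\ge\prod_{n\ge1}\prod_{k\ge1}\tanh^2\big((k-\tfrac12)cn\big)>0 .
\]

\smallskip\noindent\textbf{Step 3.} \emph{Passage to the limit.}

By \eqref{taustar}, Proposition \ref{finite} applies to $u_N^*$ with $y_0=a$. For any $v$ holomorphic in the strip,
\[
\partial_y\log|\tau_v(x+\im y)|=\frac12\int_0^y\Re v(x+\im t)\,dt .
\]
Integrating \eqref{harnack} and using \eqref{taustar}, we obtain
\[
|\tau_{v^N}(x+\im y)|\ge\tau_{v^N}(x)\,\tau_{u_N^*}(\im y)\ge c,\qquad|y|\le a .
\]
Now $\tau_{v^N}\to\tau_v$ uniformly on $\R$. By Step 2, $\tau_v\in\sA$, and by dominated convergence of the Fourier series the convergence is uniform on the closed strip. So $\tau_v$ has no zero there. Lemma \ref{wiener} gives $\log\tau_v\in\sA$, that is, $v\in X$.

Inequality \eqref{harnack} passes to the limit for $y<a$. Proposition \ref{finite} also gives $\sum_n\gamma_n(u_N^*)<\pi^2/4a^2$, and Fatou's lemma yields $\sum_n\gamma_n(u)\le\pi^2/4a^2$. This completes the proof of Theorem \ref{main}.

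Theorem \ref{extremal} follows by applying the above with $p=1$ and any $0<a<\rho(u^*)$.
\end{proof}

\section{Optimality of the range}

We use the notation of Appendix \ref{appA}.

\begin{proof}[Proof of Theorem \ref{optimal}]
\emph{Item (i).} Here $1/w_k=m_k:=\jap ke^{-a|k|}$. For fixed $n\geq2$, put
\[
M_j=1\ \ (j\le0),\qquad M_j=m_j\ \ (1\le j\le n),\qquad M_j=m_n\ \ (j\ge n).
\]
With constants depending only on $a$, we have $m_j\le CM_j$, and we claim that
\begin{equation}\label{schur}
\sum_{i\ne0,n}\frac{m_{j-i}M_i}{|i|\,|n-i|}\le CM_j .
\end{equation}
For $j\le0$ this holds because $M$ is bounded and $m$ is summable. For $j\ge1$ we split the sum into four parts.
\begin{itemize}
\item The terms with $i<0$ contribute at most $Cm_j\le CM_j$.
\item The terms with $i>n$ contribute at most $Cm_n\le CM_j$.
\item The terms with $j<i<n$ contribute at most $Ce^{-aj}\le CM_j$.
\item The terms with $0<i<n$ and $i\le j$ equal $e^{-aj}\jap{j-i}/(n-i)$. Their sum is at most $je^{-aj}$ if $j\le n$, and at most $n(1+j-n)e^{-aj}\le Cm_n$ if $j>n$.
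\end{itemize}

By \eqref{schur}, the operator $T$ has norm at most $C\|u\|$ for the norm $\sup_j|f_j|/M_j$. Hence $w_n|c_{\pm n}-u_{\pm n}|\le C\|u\|^2$ for small $\|u\|$. So \eqref{near} holds on a ball of $X_\C$ of small radius $R$, for all large $N$.

Lemma \ref{comparison} at $u^0=0$ now shows that $\cB$ is bounded near $0$ in $X_\C$. It also shows that $\|\cP_N\cB^{-1}(b)\|<R/4$ when $\|b\|$ is small. As in Proposition \ref{tail}, this gives $\|\cB^{-1}(b)\|<R/2$. So $\cB$ is bi-analytic near $0$. A ball centered at $b=0$ is a union of tori, and items (iii), (iv) of Theorem \ref{main} follow as before.

For the last claim, consider the one-gap potentials
\[
v^{(r)}=-2\partial_x^2\log\sum_{m\in\Z}r^{m^2}e^{\im mx},\qquad 0<r<1 .
\]
Their Fourier coefficients are $2(-1)^{k-1}kr^k/(1-r^{2k})$ for $k\ge1$. So $v^{(r)}\in X$ exactly when $r\le e^{-a}$. On the other hand, $\cB(v^{(r)})$ is supported on the modes $\pm1$, so it depends continuously on $r$ in $X$. Hence $\cB(X)$ is not a neighborhood of $\cB(v^{(e^{-a})})$.

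\emph{Item (ii).} Let $n\ge2$, and let $u$ be a real trigonometric polynomial with $u_n=0$. For the potential $\varepsilon u$, the equations $\zeta=\alpha_n\pm|\beta_n|$ which follow from \eqref{2x2} give
\[
\gamma_n(\varepsilon u)=2\varepsilon^2|S_n(u)|+O(\varepsilon^3),\qquad S_n(u)=\sum_{j\ne0,n}\frac{u_ju_{n-j}}{j(n-j)} .
\]
Suppose one of the two maps has an analytic extension. We apply the Cauchy estimate to the leading Taylor coefficient in $\varepsilon$, using (B2) at $0$ in the case of $\cB$. This gives $w_n|S_n(u)|\le C\|u\|^2$ for all $n\ge n_0$ and all such $u$.

If $a=0$ and $p\le0$, fix $n$, and take $u_j=|j|^{1/2}$ for $n<|j|\le L$ and $u_j=0$ otherwise. Then $\|u\|\le1$. All nonzero terms of $S_n$ are negative, and $|S_n|\sim2\log L$ as $L\to\infty$.

If $a>0$ and $p<-1/2$, take $u_j=1/w_j$ for $0<|j|<n$ and $u_j=0$ otherwise. Then $\|u\|=1$, and
\[
w_nS_n=n^{p-1/2}\sum_{0<j<n}\big(j(n-j)\big)^{-1/2-p}\ge c\,n^{-1/2-p}\to\infty .
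\]
Both cases contradict the bound.
\end{proof}

\appendix

\section{Technical lemma on the spectral gaps}\label{appA}

\begin{proof}[Proof of Lemma \ref{adapted}]
The scheme is that of \cite{KMi,DM,Po}. For $a=0$, the estimate of $T$ below is essentially the one in \cite{KM}.

Let $n\ge2$ and $\lambda=n^2/4+\zeta$, with $|\zeta|\le n/4$. For $\psi=\sum_j\psi_je^{\im(j-n/2)x}$, the equation $-\psi''+u\psi=\lambda\psi$ reads
\[
D_j\psi_j=f_j:=\sum_iu_{j-i}\psi_i,\qquad D_j=\zeta+j(n-j).
\]
For $j\ne0,n$ we have $|D_j|\ge\frac12|j|\,|n-j|$. Define
\[
(Tf)_j=\sum_{i\ne0,n}\frac{u_{j-i}f_i}{D_i}.
\]
By \eqref{W}, for sequences indexed by $\Z$ with norm $\|f\|=\sup_jw_j|f_j|$,
\[
\|T\|\le C\|u\|\sum_{i\ne0,n}\frac1{|i|^{1-\kappa}|n-i|}\le C\|u\|\,n^{\kappa-1}\log n\le Cn^{-\delta(a,p)}\|u\| .
\]
This is at most $1/2$ for $\|u\|<R$ and $n$ large. Put $\check u_k=u_{-k}$ and
\[
\alpha_n(\zeta,u)=\big((1-T)^{-1}u\big)_0,\quad\beta_n(\zeta,u)=\big((1-T)^{-1}u\big)_n,\quad\beta_{-n}(\zeta,u)=\beta_n(\zeta,\check u).
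\]
These functions are holomorphic. For large $n$ they are bounded by $n/16$, since $1/w_n=O(n^{1/2})$. Moreover,
\[
w_n|\beta_{\pm n}-u_{\pm n}|\le Cn^{-\delta(a,p)}\|u\|^2 .
\]
Reversing the order of the indices in the Neumann series shows that $\alpha_n(\zeta,\check u)=\alpha_n(\zeta,u)$.

By Rouch\'e's theorem, $\zeta=\alpha_n(\zeta,u)$ has a unique solution $\zeta_n(u)$ in the disc. It is simple, and hence holomorphic in $u$. We define
\[
c_{\pm n}(u)=\beta_{\pm n}(\zeta_n(u),u).
\]
This gives \eqref{smoothing}, and the definition does not involve $a,p,R$.

Now let $u$ be real. Then $\zeta_n$ is real and $c_{-n}=\bar c_n$. For the spectral statement we work in $X_{0,p_0}$. If $\psi\in H^1$, then $|f_j|\le C\jap j^{1/2-p_0}$, because $\sum_i\jap i^{1/2-p_0}|\psi_i|<\infty$. Conversely, this bound on $f$ together with $D_j\psi_j=f_j$ gives $\psi\in H^1$.

The equations with $j\ne0,n$ are therefore equivalent to $f=(1-T)^{-1}(\psi_0u+\psi_nu_{\,\cdot-n})$. Using the reflection $j\mapsto n-j$, the two remaining equations become
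\begin{equation}\label{2x2}
\begin{pmatrix}\zeta-\alpha_n&-\beta_{-n}\\-\beta_n&\zeta-\alpha_n\end{pmatrix}\begin{pmatrix}\psi_0\\\psi_n\end{pmatrix}=0 .
\end{equation}
The matrix is invertible on $|\zeta|=n/4$, also when $u$ is replaced by $tu$ with $0\le t\le1$. By continuity in $t$, the eigenvalues in the disc with this boundary condition are exactly $\lambda_n^\pm$. So $\gamma_n=0$ if and only if the matrix in \eqref{2x2} vanishes at some $\zeta$. This means that $\zeta=\zeta_n$ and $c_{\pm n}=0$.
\end{proof}

\section{Properties of the algebra $\sA$}\label{appB}

\begin{proof}[Proof of Lemma \ref{wiener}]
Put $|f|_a=\sum_\ell e^{a|\ell|}|f_\ell|$. Since $p+3/2>1$, we have $|f|_a\le C\|f\|_\sA$. If $\ell=\ell_1+\dots+\ell_r$, then $\jap\ell\le r\jap{\ell_i}$ for some $i$. Hence
\begin{equation}\label{tame}
\|f_1\cdots f_r\|_\sA\le r^{p+3/2}\sum_{i=1}^r\|f_i\|_\sA\prod_{j\ne i}|f_j|_a ,
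\end{equation}
and $\sA$ is an algebra.

The characters of the Banach algebra $\{|f|_a<\infty\}$ are the evaluations at points of the closed strip. So $\tau$ is invertible in that algebra. Consequently there is a Fourier partial sum $t$ of $\tau$, positive on $\R$ and without zeros in the closed strip, such that $f=\tau/t-1$ satisfies $|f|_a<1$.

The periodic functions $1/t$ and $\log t$ are holomorphic on a larger strip, so they belong to $\sA$. Hence $f\in\sA$. By \eqref{tame}, the series of $\log(1+f)$ converges in $\sA$. Thus $\log\tau=\log t+\log(1+f)\in\sA$.
\end{proof}

\end{document}
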